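\documentclass[prl,onecolumn]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\ep}{\varepsilon}
\newcommand{\rmd}{\text{d}}
\newcommand{\oo}{\mathfrak{o}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\head}[1]{\par\vspace*{1em}\noindent{\bf #1}}

\begin{document}
\title{Exactness and divergence of renormalized solutions to perturbed
ordinary differential equations with prescribed secular terms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We determine when the renormalization group method gives exact solutions.
For arbitrary prescribed secular terms, a necessary and sufficient
condition is stated at every finite order. The question is then decided
at all orders, including the infinite one, for the oscillators
$\ddot u+u=\ep F'(u)\dot u$, where $F$ is a polynomial with $F(0)=0$ and
only simple zeros. Unless $F$ is linear, the renormalized solution
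diverges for every choice of periodic nonsecular terms that makes the
renormalization group equation autonomous. This covers the van der Pol
and Rayleigh equations. For algebraic coefficients, the $k$-th term of the
equation normalized by the initial condition has size at least
$(ck/\log k)^{k/2}$ for all large $k$.
\end{abstract}
\maketitle

The renormalization group (RG) method \cite{cgo} absorbs the secular terms
of a naive perturbation series into slowly varying integration constants.
It has been interpreted through envelopes \cite{kunihiro} and justified by
error estimates \cite{ziane,deville,chiba}. Yamaguchi \cite{yamaguchi} gave
a first order procedure in which the secular terms may be prescribed freely,
and proved that the renormalized solution is exact if no nonsecular term is
left. For the infinite order, Chiba \cite{chiba}, extending a theorem of
Zung \cite{zung}, showed that convergence is equivalent to invariance of the
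original equation under a suitable torus action. Further identities valid
to all orders were recently found by Kuniba and Motohashi \cite{kuniba},
who leave convergence aside.

However, Yamaguchi's condition is only sufficient, and Chiba's criterion
does not tell whether a given equation has the required torus action.
Divergence is generally expected. The usual upper bounds for such series are
factorial \cite{neishtadt,ramis}, and there are general methods for proving
divergence for almost all members of a family \cite{perez}. These methods
say nothing about a specified equation. Even for van der Pol's equation,
whose multiple-scale expansion is analyzed in Ref.~\cite{kozyreff}, we know
of no proof of divergence.

In this letter we first make Yamaguchi's condition necessary and
sufficient at every order, which is elementary. Our main result,
Theorem 2, then proves divergence for an explicit open and dense class of
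Li\'enard oscillators in every degree, with a lower bound on the growth of
the coefficients. As in Poincar\'e's work on nonintegrability
\cite{poincare}, the divergence comes from accumulating resonances, here at
imaginary values of $\ep$. The difficulty is to show that infinitely many
of the resonant coefficients are nonzero; compare Ref.~\cite{gine}.
We do this by reduction modulo a prime, a device used for other
nonvanishing problems in complex dynamics \cite{epstein}.

Let $f$ and $g$ be analytic, and consider
\begin{equation}
\label{eq:original}
\frac{\rmd x}{\rmd t}=X_\ep(x):=f(x)+\ep g(x),\qquad x\in\mathbb{R}^n .
\end{equation}
Let $\phi(t;A)$ be the general solution for $\ep=0$, with invertible Jacobi
matrix $\partial_A\phi$. A \emph{prescription} is a sequence of analytic
functions $\psi^{(k)}(t;A)$, the terms that are declared nonsecular. Put
\begin{equation}
\label{eq:Phi}
\Phi_m=\phi+\sum_{k=1}^m\ep^k\psi^{(k)},\qquad
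\RR_m=(\partial_A\Phi_m)^{-1}\left[X_\ep(\Phi_m)-\partial_t\Phi_m\right].
\end{equation}
The function $\RR_m$ vanishes at $\ep=0$. For $k\le m$, its coefficient
$R_k(t;A)$ of $\ep^k$ does not depend on $m$. The RG equation and the
renormalized solution of order $m$ are
\begin{equation}
\label{eq:RG}
\frac{\rmd A}{\rmd t}=\sum_{k=1}^m\ep^kR_k(t;A),\qquad
x^{RG}(t)=\Phi_m(t;A(t)).
\end{equation}
By the implicit function theorem, an initial condition $x^{RG}(t_0)=x_0$
determines $A(t_0)$ uniquely near its unperturbed value.

Writing $\psi^{(k)}=(\partial_A\phi)h_k$ and using
$\partial_t\partial_A\phi=Df(\phi)\partial_A\phi$, we find
\begin{equation}
\label{eq:recursion}
\partial_th_k+R_k=G_k ,
\end{equation}
where $G_k$ depends only on $h_1,\dots,h_{k-1}$, and
$G_1=(\partial_A\phi)^{-1}g(\phi)$. Thus the $k$-th correction
$(\partial_A\phi)\int G_k\,\rmd t$ is split into $\psi^{(k)}$ and a secular
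part $(\partial_A\phi)\int R_k\,\rmd t$. For $m=1$ this is the procedure of
Ref.~\cite{yamaguchi}. We write $\Phi=\phi+\sum_k\ep^k\psi^{(k)}$ and
$R=\sum_k\ep^kR_k$ for the formal series of infinite order.

Suppose that $\phi$ is $2\pi$-periodic in $t$ and that $\phi(0;A)=A$.
We call a prescription \emph{periodic} if every $\psi^{(k)}$ is
$2\pi$-periodic and every $R_k$ is independent of $t$. Then $R_k$ is the
time average of $G_k$, and $h_k$ is fixed up to an arbitrary function of
$A$. The usual RG schemes for oscillators and the method of averaging are
of this kind. The choice $h_k(0;A)=0$, for which $A(0)$ is exactly the given
initial value, is called \emph{stroboscopic} \cite{chartier}. We denote its
series $R$ by
\begin{displaymath}
N=\ep N_1+\ep^2N_2+\cdots .
\end{displaymath}
Three examples show what can happen.

\head{Example 1} - Exactness with a nonsecular term\\
For $\dot x_1=x_2$, $\dot x_2=-x_1$, $\dot x_3=\ep x_1^2$, take
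$\psi^{(1)}=(0,0,-\phi_1\phi_2/2)$. Equation (\ref{eq:Phi}) gives
$\RR_1=\ep\,(0,0,(A_1^2+A_2^2)/2)$. The first order renormalized solution
is exact, although $\psi^{(1)}\ne0$.

\head{Example 2} - Linear damping\\
Let $X_\ep(x)=Mx$ with
$M=\left(\begin{smallmatrix}\ep&1\\-1&0\end{smallmatrix}\right)$. Put
$\omega=(1-\ep^2/4)^{1/2}$ and $M_0=(M-\ep I/2)/\omega$, so that $M_0^2=-I$.
The stroboscopic prescription gives
\begin{equation}
\label{eq:linear}
\Phi=e^{tM_0}A,\qquad
N(A)=(M-M_0)A=\left[\frac{\ep}{2}I+O(\ep^2)\right]A .
\end{equation}
Both series converge for $|\ep|<2$, and the infinite order gives the exact
solution.

\head{Example 3} - Li\'enard oscillators\\
Let $x=(u,v)$ and
\begin{equation}
\label{eq:lienard}
\dot u=v+\ep F(u),\qquad \dot v=-u ,
\end{equation}
so that $\ddot u+u=\ep F'(u)\dot u$. Here $F=\sum_jF_ju^j$ is a real
polynomial of degree $d\ge2$ with $F(0)=0$ and $F'(0)\ne0$. We rescale
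$\ep$ so that $F'(0)=1$. For $F=u-u^3/3$, the function $u$ obeys van der
Pol's equation, $v$ obeys Rayleigh's equation, and
$N_1(A)=(1-|A|^2/4)A/2$.

Let $\xi$ run over the distinct nonzero complex zeros of $F$. We define a
number $\kappa$ from the partial fraction expansion
\begin{equation}
\label{eq:kappa}
\frac{u}{F(u)}=\sum_{\xi}\sum_{j\ge1}\frac{c_{\xi,j}}{(1-u/\xi)^j},
\qquad \kappa=\sum_\xi c_{\xi,1}.
\end{equation}
If all zeros are simple, setting $u=0$ gives $\kappa=1$. We shall see that,
when $\kappa\neq0$, no periodic prescription behaves as in Example 1 or 2.

\vspace*{1em}
We begin with the criterion at finite order. We call the renormalized
solution \emph{exact} if it solves Eq.~(\ref{eq:original}) for all initial
data $(t_0,A(t_0))$ in the domain of the prescription and all sufficiently
small $\ep$. The identity below is a change of variables, as in Theorem 2.5
of Ref.~\cite{chiba}.

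\head{Theorem 1:}
For every prescription and every $m$,
\begin{equation}
\label{eq:residual}
\frac{\rmd x^{RG}}{\rmd t}-X_\ep(x^{RG})
=-(\partial_A\Phi_m)\Bigl[\RR_m-\sum_{k=1}^m\ep^kR_k\Bigr].
\end{equation}
The renormalized solution of order $m$ is exact if and only if $\RR_m$ is a
polynomial in $\ep$ of degree at most $m$.

\head{Proof:}
Differentiate $\Phi_m(t;A(t))$ and subtract
$X_\ep(\Phi_m)=\partial_t\Phi_m+(\partial_A\Phi_m)\RR_m$. This gives
Eq.~(\ref{eq:residual}). The criterion follows because $\partial_A\Phi_m$
is invertible for small $\ep$, and a solution of the RG equation passes
through every point $(t,A)$. $\square$

\vspace*{1em}
If $m=1$ and $\psi^{(1)}=0$, then $\RR_1=\ep G_1$, which is the sufficient
condition of Ref.~\cite{yamaguchi}. It can always be met by declaring every
term secular, but then the RG equation is the original equation in new
variables. For oscillators, the real question therefore concerns periodic
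prescriptions.

From now on $X_\ep$ is the vector field (\ref{eq:lienard}). To prepare for
the main theorem, we regard $X_\ep$ as a derivation and define
\begin{displaymath}
TV=X_\ep V-(\operatorname{div}X_\ep)V .
\end{displaymath}
Solutions of $TV=0$ are inverse integrating factors, whose relation to
resonant saddles is studied in Ref.~\cite{garcia}. We write $[s^j]H$ for
the coefficient of $s^j$ in $H$. Let $J+1$ be the lowest degree of a
nonlinear term of $F$.

\head{Lemma:}
If $\kappa\ne0$, there is a prime $p$ with the following property. Let
\begin{equation}
\label{eq:resonance}
b=p^r,\qquad 0<a<b,\qquad Jp\mid a+1,\qquad \ep=i\,\frac{b-a}{\sqrt{ab}},
\end{equation}
with positive integers $r$ and $a$. If $V\in\mathbb{C}[[u,v]]$ and $TV$ has
no terms of degree $\le a+b+2$, then $V$ has no terms of degree $\le2$.

\head{Proof:}
The first step is to choose $p$. Cassels' theorem \cite{cassels} states
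that a finitely generated extension of $\mathbb{Q}$ embeds in
$\mathbb{Q}_p$, for infinitely many $p$, in such a way that a given finite
set of nonzero elements goes to $p$-adic units. We apply it to the field
$K\subset\mathbb{C}$ generated by the coefficients and zeros of $F$, and to
the nonzero numbers among $F_j$, $\xi$, $c_{\xi,j}$ and $\kappa$. We take
$p>2d-2$ and put $\oo=K\cap\mathbb{Z}_p$. By Eq.~(\ref{eq:kappa}),
\begin{equation}
\label{eq:unit}
[u^{b-1}]\frac{u}{F}
=\sum_{\xi,j}c_{\xi,j}\binom{b+j-2}{j-1}\xi^{1-b}\equiv\kappa\pmod p .
\end{equation}
Indeed $\xi^{b-1}\equiv1$ by Fermat's theorem, and the binomial coefficient
is divisible by $p$ for $2\le j<p$.

The second step is to straighten a separatrix. Put $v=\ep z$ and use
$\ep t$ as time. The system becomes
\begin{equation}
\label{eq:saddle}
\dot u=z+F(u),\qquad \dot z=\eta u,\qquad \eta=\frac{ab}{(b-a)^2}.
\end{equation}
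Its eigenvalues at the origin are $\lambda=a/(a-b)$ and
$\mu=b/(b-a)=1-\lambda$. Since $a\equiv-1\pmod p$, we have
$\eta,\mu\in b\oo$ and $\lambda\equiv1\pmod b$. All further changes of
variables have coefficients in $K$, so they are also valid over
$\mathbb{C}$.

Let $P=\mu u+\sum_{j\ge2}P_ju^j$ solve
\begin{displaymath}
P\,(F'-P')=-\eta u .
\end{displaymath}
For $j\geq 2$, the coefficient of $u^j$ expresses $(1-(j+1)\mu)P_j$ as an
integer polynomial in $\mu,P_2,\dots,P_{j-1}$ and the coefficients of $F$.
The factor $1-(j+1)\mu$ is a unit. Hence $P$ exists in $\oo[[u]]$, and
$P_j=0$ for $2\le j\le J$. Put
\begin{displaymath}
S=F-P,\qquad \gamma=S'=\lambda+O(u^J).
\end{displaymath}
Then $P=-\eta u/\gamma\in b\oo[[u]]$, and so $S\equiv F$ and
$\gamma\equiv F'$ modulo $b$.

In the coordinates $q=z+S(u)$ and $\sigma=-z$ we have $\dot q=\gamma q$ and
$\dot\sigma=-\eta u$. After multiplication by $a/\gamma$, the vector field is
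\begin{equation}
\label{eq:Z}
Z=aq\,\partial_q-bW(q,\sigma)\,\partial_\sigma,\qquad W=Y(\sigma+q),
\end{equation}
where $Y(s)=s+\cdots\in\oo[[s]]$ is defined by
$Y(S(u))=\lambda^2u/\gamma(u)$. The substitution $s=S(u)$ in a formal
residue gives
\begin{equation}
\label{eq:yb}
[s^b]Y=\lambda^2\Res\frac{u\,\rmd u}{S^{b+1}}
\equiv[u^{b-1}]\Bigl(\frac uF\Bigr)^{b+1}\equiv\kappa\pmod p .
\end{equation}
Here we used Eq.~(\ref{eq:unit}) and the congruence $(u/F)^b\equiv1$ modulo
$(p,u^b)$, which holds because $b$ is a power of $p$.

The third step is to remove the powers $q,\dots,q^{b-1}$ from
$W=\sum_mW_m(\sigma)q^m$, where $W_0=Y$. Let $1\le m<b$, and suppose that
$W\in\oo[[q,\sigma]]$ and $W_1=\dots=W_{m-1}=0$. The substitution
$\sigma\mapsto\sigma+q^m\chi(\sigma)$ replaces $W$ by
\begin{displaymath}
\widetilde W=\frac{W(q,\sigma+q^m\chi)+(am/b)q^m\chi}{1+q^m\chi'} .
\end{displaymath}
The lower powers of $q$ are unchanged, and the coefficient of $q^m$
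vanishes if
\begin{equation}
\label{eq:homological}
(am/b)\chi+Y'\chi-Y\chi'=-W_m .
\end{equation}
Write $\chi=\sum_{j\ge0}\chi_j\sigma^j$. The coefficient of $\sigma^j$ on
the left is $(am/b+1-j)\chi_j$ plus an $\oo$-linear combination of
$\chi_0,\dots,\chi_{j-1}$. Since $m<b=p^r$, the number $am/b+1-j$ has
negative $p$-adic valuation. Hence Eq.~(\ref{eq:homological}) has a
solution $\chi\in p\oo[[\sigma]]$. The same equation then shows that
$(am/b)\chi$ has coefficients in $\oo$ and is congruent to $-W_m$ modulo
$p$. Consequently
\begin{displaymath}
\widetilde W\in\oo[[q,\sigma]],\qquad \widetilde W\equiv W-W_mq^m\pmod p .
\end{displaymath}
After these $b-1$ substitutions, Eq.~(\ref{eq:yb}) gives
\begin{displaymath}
W=Y(\sigma)+W_b(\sigma)q^b+O(q^{b+1}),\qquad
W_b\in\oo[[\sigma]],\qquad W_b(0)\equiv\kappa\pmod p .
\end{displaymath}

The fourth step is to evaluate the resonant coefficient. Define
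$\zeta=\sigma+\cdots$ by $\rmd\zeta/\zeta=\rmd\sigma/Y$. Then
\begin{equation}
\label{eq:normal}
Z=aq\,\partial_q-b\left[\zeta+U(\zeta)q^b+O(q^{b+1})\right]\partial_\zeta,
\qquad U=W_b\,\zeta/Y .
\end{equation}
We claim that $U_{a+1}=[\zeta^{a+1}]U$ is not zero. With a new variable $w$
defined by $\sigma=S(w)$, we have
$\rmd\sigma/Y=\gamma(w)^2\rmd w/(\lambda^2w)$. Therefore
$\zeta=\lambda we^{E(w)}$, where
\begin{displaymath}
E=\sum_{j\ge J}\frac{e_j}{j}w^j,\qquad
e_j=[w^j]\frac{\gamma^2}{\lambda^2}\equiv[w^j](F')^2\pmod b .
\end{displaymath}
If $j\le2d-2$, then $j$ is a unit. If $j>2d-2$, then $e_j\in b\oo$. Thus
$e_j/j\in\oo$ for all $j\le b$. Moreover $e_J\equiv2(J+1)F_{J+1}$ is a
unit. Now
\begin{displaymath}
U_{a+1}=\Res\frac{W_b\,\rmd\sigma}{\zeta^aY^2}
=\lambda^{-a-4}[w^{a+1}]\bigl(Be^{-aE}\bigr),\qquad
B=W_b(S(w))\,\gamma(w)^3\in\oo[[w]],
\end{displaymath}
and $B(0)$ is a unit. Write $a+1=J\nu$, so that $p\mid\nu$ and $J\nu\le b$.
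As $E=O(w^J)$, only the powers $E^l$ with $l\le\nu$ contribute. For
$l<\nu$, the integer $\nu!/l!$ is divisible by $p$. Hence
\begin{equation}
\label{eq:nonzero}
\nu!\,\lambda^{a+4}U_{a+1}
=\sum_{l=0}^{\nu}\frac{\nu!}{l!}[w^{J\nu}]\bigl(B(-aE)^l\bigr)
\equiv B(0)\Bigl(-\frac{ae_J}{J}\Bigr)^{\nu}\not\equiv0\pmod p ,
\end{equation}
which proves the claim.

Finally we turn to $V$. If $\alpha$ is the contraction of
$\rmd u\wedge\rmd v$ with $X_\ep$, then
$\rmd V\wedge\alpha-V\rmd\alpha=(TV)\,\rmd u\wedge\rmd v$. The left side is
invariant under changes of coordinates. It is multiplied by $h^2$ when
$\alpha$ and $V$ are both multiplied by an invertible series $h$. So it
suffices to prove the Lemma for the field (\ref{eq:normal}).

Write $V=\sum V_{mj}q^m\zeta^j$. For $m<b$, the coefficient of
$q^m\zeta^j$ in $ZV-(\operatorname{div}Z)V$ is $[a(m-1)-b(j-1)]V_{mj}$.
Since $a$ and $b$ are coprime, the bracket vanishes only for $m=j=1$. Thus
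all $V_{mj}$ with $m<b$ and $m+j\le a+b+2$ vanish, except possibly
$V_{11}$. In the coefficient of $q^{b+1}\zeta^{a+1}$, the factor of
$V_{b+1,a+1}$ is zero, and the other terms involve only $V_{0j}$ and
$V_{1j}$ with $j\le a+2$. That coefficient therefore equals
\begin{displaymath}
bV_{11}[\zeta^{a+1}](\zeta U'-U)=ab\,U_{a+1}V_{11}.
\end{displaymath}
By Eq.~(\ref{eq:nonzero}), $V_{11}=0$. As $b\ge3$, the series $V$ has no
terms of degree $\le2$. $\square$

\vspace*{1em}
For a polynomial or a polynomial vector field, let $\|\cdot\|$ be the sum
of the absolute values of its coefficients. Induction on
Eq.~(\ref{eq:recursion}) shows that $N_k$ is a polynomial of degree at most
$1+k(d-1)$ with $N_k(0)=0$, and that the linear part of $N$ is given by
Eq.~(\ref{eq:linear}).

\head{Theorem 2:}
Consider Eq.~(\ref{eq:lienard}) with $d\ge2$ and $\kappa\ne0$, for instance
with $F$ having only simple zeros.

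(i) $\|N_k\|^{1/k}\to\infty$ as $k\to\infty$.

(ii) If the coefficients of $F$ are algebraic numbers, there is $c>0$ such
that
\begin{equation}
\label{eq:growth}
\|N_k\|\ge\Bigl(\frac{ck}{\log k}\Bigr)^{k/2}
\qquad\text{for all sufficiently large }k .
\end{equation}

(iii) For no periodic prescription does $\Phi$ converge uniformly on a
complex neighborhood of a point $(t,A,\ep)=(t_0,A_0,0)$. Nor does any
periodic prescription give an exact solution at a finite order.

\head{Proof:}
We first relate an arbitrary periodic prescription to $N$, working with
formal series in $\ep$. Put $\Phi_t=\Phi(t;\cdot)$. The flow of $X_\ep$
from time $t_0$ to time $t$ is
$\Phi_t\circ\exp((t-t_0)R)\circ\Phi_{t_0}^{-1}$. By periodicity, the
time-$2\pi$ map of $X_\ep$ is the time-$2\pi$ map of the pushed forward
field $(\Phi_{t_0})_*R$. A formal vector field of order $\ep$ is determined,
order by order, by its time-$2\pi$ map. Hence $(\Phi_{t_0})_*R$ depends
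neither on $t_0$ nor on the prescription. The stroboscopic prescription at
$t_0=0$ shows that it equals $N$. Thus
\begin{equation}
\label{eq:invariant}
N(\Phi)=(\partial_A\Phi)R=X_\ep(\Phi)-\partial_t\Phi .
\end{equation}
It also follows that the flow of $X_\ep$ preserves $N$, that is,
$[X_\ep,N]=0$.

Let $N^{[k]}=\sum_{j\le k}\ep^jN_j$. Since $X_\ep=f+\ep g$, we obtain the
polynomial identity $[X_\ep,N^{[k]}]=\ep^{k+1}[g,N_k]$, valid for all
complex $\ep$. For any planar vector field $L$ we have
$T\det(X_\ep,L)=\det(X_\ep,[X_\ep,L])$. Therefore
$V=\ep^{-1}\det(X_\ep,N^{[k]})$ satisfies
\begin{displaymath}
\|TV\|\le Ck\,|\ep|^k\|N_k\|\qquad(0<|\ep|\le1).
\end{displaymath}
Here and in the proofs of (i) and (ii), $C$ denotes various constants that
depend only on $F$ and $p$. By Eq.~(\ref{eq:linear}), the quadratic part of
$V$ is $(u^2+v^2)/2+O(\ep)$, uniformly in $k\ge1$.

For each large $b=p^r$, take the largest $a$ allowed in
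Eq.~(\ref{eq:resonance}), and call the resulting parameter $\ep_b$. Then
$b-a\le Jp$ and $|\ep_b|\le C/b$. The operator $T$ does not lower degrees,
so it induces a linear map $T_b$ on series truncated after degree $a+b+2$.
By the Lemma, the coefficient of the monomial $u^2$ vanishes on the kernel
of $T_b$. This linear functional is thus a combination of the rows of the
matrix of $T_b$ in the monomial basis. Let $\Lambda_b$ bound the absolute
values of the coefficients of such a combination. For large $b$ we get
$1/4\le\Lambda_b\|TV\|$, and hence
\begin{equation}
\label{eq:basic}
\|N_k\|\ge\frac{(b/C)^k}{Ck\Lambda_b}\qquad\text{for all }k\ge1 .
\end{equation}
So $\liminf_k\|N_k\|^{1/k}\ge b/C$ for arbitrarily large $b$, which is (i).

For (ii), fix an integer $D>0$ such that all $DF_j$ are algebraic integers.
The matrix $Dab\,T_b$ has $O(b^2)$ rows. Since $\ep_b^2$ is rational, its
entries lie in a number field of degree bounded independently of $b$. They
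are algebraic integers, and all their conjugates are $O(b^3)$. By
Hadamard's inequality, all conjugates of all minors have absolute value at
most $\exp(Cb^2\log b)$. The norm of a nonzero minor is a nonzero integer,
so such a minor has absolute value at least $\exp(-Cb^2\log b)$. Cramer's
rule, applied to a maximal nonsingular submatrix, now allows us to take
\begin{displaymath}
\Lambda_b\le\exp(Cb^2\log b).
\end{displaymath}
Given a large $k$, let $b$ be the largest power of $p$ with
$b^2\le k/\log k$. Then $\Lambda_b\le e^{Ck}$ and
$b\ge p^{-1}(k/\log k)^{1/2}$. Equation (\ref{eq:basic}) gives
Eq.~(\ref{eq:growth}).

For (iii), suppose that $\Phi$ converges near $(t_0,A_0,0)$. By
Eq.~(\ref{eq:invariant}) and the inverse function theorem, $N$ is the
Taylor series in $\ep$ of a function holomorphic near $(\phi(t_0;A_0),0)$.
Then $|N_k|$ grows at most exponentially in $k$, uniformly on a fixed
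polydisc. As $\deg N_k=O(k)$, Cauchy's estimates show that $\|N_k\|$ also
grows at most exponentially. This contradicts (i). If the solution of order
$m$ were exact, Theorem 1 would show that the choice $\psi^{(k)}=0$ for
$k>m$ is a periodic prescription, and its series $\Phi$ would converge.
$\square$

\vspace*{1em}
Call a periodic prescription \emph{polynomial} if $\psi^{(k)}$ is a
polynomial of degree $O(k)$ in $A$, $\cos t$ and $\sin t$. By induction on
Eq.~(\ref{eq:recursion}), this holds for the stroboscopic prescription and
for the one in which every $h_k$ has zero mean. For such prescriptions even
pointwise convergence fails. The argument follows the method of Il'yashenko
and P\'erez-Marco \cite{perez}.

\head{Corollary:}
(a) Let $F$ be a real polynomial with $F(0)=0$ and only simple zeros. Some
periodic prescription gives the exact general solution of
Eq.~(\ref{eq:lienard}), at a finite order or as a convergent series, if and
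only if $F$ is linear.

(b) Under the assumptions of Theorem 2, the series $\sum\ep^kN_k(A)$ has
radius of convergence zero for almost every $A\in\mathbb{R}^2$. For every
polynomial prescription, the same is true of $\sum\ep^k\psi^{(k)}(t;A)$ for
almost every $(t,A)$.

(c) Let $f(u,v)=(v,-u)$ and $d\ge2$. For almost every polynomial vector
field $g$ of degree at most $d$, the series $\sum\ep^kN_k(A)$ has radius of
convergence zero for almost every $A$.

\head{Proof:}
Part (a) follows from Example 2 and Theorem 2(iii). For the rest we use the
Remez inequality of Ref.~\cite{brudnyi}: if $H$ is a real polynomial in $l$
variables and $\Omega$ is a subset of positive measure of a cube $Q$, then
\begin{displaymath}
\sup_Q|H|\le\bigl(4l\,|Q|/|\Omega|\bigr)^{\deg H}\sup_\Omega|H| .
\end{displaymath}
Let $H_k$ have degree $O(k)$, and suppose that $\sum\ep^kH_k$ has a positive
radius of convergence on a set of positive measure. Then $|H_k|\le C_1^k$
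for all $k\ge1$ on some bounded set $\Omega$ of positive measure. The
inequality gives an exponential bound on a cube, and hence
$\|H_k\|\le C_2^k$.

For the components of $N_k$, this contradicts Theorem 2(i). For a
polynomial prescription, put $\tau=\tan(t/2)$. For a suitable fixed integer
$l_0$, the components of $(1+\tau^2)^{l_0k}\psi^{(k)}$ are polynomials of
degree $O(k)$ in $(\tau,A)$. An exponential bound for them makes $\Phi$
converge near $(0,0,0)$, contrary to Theorem 2(iii). This proves (b).

For (c), note that $N_k$ is a polynomial of degree $O(k)$ jointly in $A$
and the coefficients of $g$. An exponential bound for it would specialize
to $g=(u-u^d,0)$ and contradict Theorem 2(i). Fubini's theorem completes
the proof. $\square$

\vspace*{1em}
We remark that Ref.~\cite{llibre} states that the saddle (\ref{eq:saddle}),
rescaled to $\eta=1$, has no local analytic first integral for any
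nonlinear \emph{analytic} $F$ with $F'(0)\ne0$. We have not used this
statement. It does not locate the obstruction, as Eq.~(\ref{eq:growth})
requires, and the following example shows that it fails in that generality.

Along the orbits of Eq.~(\ref{eq:saddle}), the function $w=1/\dot u$ obeys
$\rmd w/\rmd u=-F'w^2-\eta uw^3$. For $F=u$ and $\eta=2$ the eigenvalues
are $2$ and $-1$, so there is a polynomial first integral. Let $w_0(u)$ be
the solution with $w_0(0)=1$, and let $H'=-(2w_0+6uw_0^2)H$ with $H(0)=1$.
Define $\tilde w$ and $\tilde u=u+\cdots$ by $w=w_0+H\tilde w$ and
$\tilde u\,\rmd\tilde u=uH^2\rmd u$. Then
\begin{displaymath}
\frac{\rmd\tilde w}{\rmd\tilde u}=-\tilde F'\tilde w^2-2\tilde u\tilde w^3,
\qquad
\tilde F'=\frac{(1+6uw_0)\,\tilde u}{uH}=1+\frac{20}{3}\tilde u+\cdots .
\end{displaymath}
The map $(u,1/w)\mapsto(\tilde u,1/\tilde w)$ is an analytic diffeomorphism
at the origin. Hence the system with the nonlinear function $\tilde F$ also
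has an analytic first integral.

In summary, the exactness of a renormalized solution of finite order is
decided by the single function $\RR_m$. For the van der Pol and Rayleigh
equations, and for all nonlinear Li\'enard oscillators with $\kappa\ne0$,
no periodic prescription is exact at any order, finite or infinite. This
does not conflict with the convergence of the Lindstedt series of a limit
cycle, which describes one orbit and not the general solution.

Some questions remain open. We have not treated $F'(0)=0$, or the
polynomials with multiple zeros and $\kappa=0$, such as $u(1-u)^2$. The
divergence of $\Phi$ holds for every periodic prescription, but that of the
RG equation itself is proved only for the stroboscopic one. Finally, the
bound (\ref{eq:growth}) is roughly $\sqrt{k!}$, and we have not determined
whether the true growth is $k!$.

\end{document}
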